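\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tu}{\tilde{u}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\title{Coxeter numbers and the degree of symmetry of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a vanishing theorem for the Koszul homology of manifolds with an action of a semi-simple compact Lie group.
We use it to bound the degree of symmetry of a quasitoric manifold in terms of its orbit polytope.
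The bound is optimal for each \(n\)-colorable \(n\)-polytope, for each flag polytope, and for all products of these with simplices.
We also find the optimal bound for every three-dimensional polytope.
\end{abstract}

\maketitle

\section{Introduction}

Quasitoric manifolds, due to Davis and Januszkiewicz \cite{DJ}, are topological counterparts of smooth projective toric varieties.
Such a manifold \(M\) has dimension \(2n\) and carries a locally standard action of an \(n\)-torus whose orbit space is a simple polytope \(P\).

The degree of symmetry \(N(M)\) is the largest dimension of a compact Lie group with a smooth effective action on \(M\).
Allowing only semi-simple groups gives \(N^{ss}(M)\).
These actions need not be related to the given torus action.
Clearly \(N(M)\geq n\).

Using twisted Dirac operators, Wiemeler \cite{W} proved that \(N(M)\leq 3n\) if the facets of \(P\) can be colored with \(n\) colors, with equality only for \(\prod S^2\).
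For each \(n\geq 2\) he found infinitely many quasitoric manifolds with \(N^{ss}(M)\leq 3\), and for even \(n\) infinitely many with \(N^{ss}(M)=0\).
He also showed that \(N(M)\leq n^2+2n\) always holds, and that \(N(M)\leq n^2+n+1\) if \(n\geq 10\) and \(M\neq \C P^n\).

In this paper we give bounds which are optimal polytope by polytope.
Let \(K\) be the simplicial sphere dual to \(P\).
Its clique complex consists of all sets of pairwise adjacent vertices of \(K\).
We call \(P\) \emph{essential} if the fundamental class of \(K\) is non-zero in the reduced rational homology of the clique complex.
A point counts as essential.
Examples are all \(n\)-colorable \(n\)-polytopes, all flag polytopes, and all simple \(3\)-polytopes other than the iterated vertex truncations of the tetrahedron (see Lemma~\ref{lem:essential}).
Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:main}]
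\label{intro:main}
Let \(M\) be a quasitoric manifold of dimension \(2n\) over \(P=\Delta^{n_1}\times\dots\times\Delta^{n_b}\times Q\), where \(Q\) is essential and has no simplex as a factor. Then
\[
N(M)\leq n+\sum_{i=1}^b n_i(n_i+1),
\]
and some quasitoric manifold over \(P\) attains this bound.
If \(Q\) is a point, then only \(\prod \C P^{n_i}\) attains it.
\end{theorem}

The bounds \(3n\) and \(n^2+2n\) are the cases of the cube and the simplex.
For all other colorable polytopes the bound \(3n\) drops, and it drops to \(n\) unless \(P\) is a prism:

\begin{theorem}[Corollaries~\ref{cor:essential} and~\ref{cor:sum}]
Let \(M\) be a quasitoric manifold of dimension \(2n\) over \(P\).
\begin{enumerate}
\item Suppose that \(P\) is essential, for example \(n\)-colorable, and has exactly \(k\) interval factors.
Then every compact connected Lie group acting effectively on \(M\) is locally isomorphic to \(SU(2)^r\times T^l\) with \(r\leq k\), and \(N(M)\leq n+2k\).
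\item If \(n\geq 2\) and \(P\) is arbitrary, then \(M\#\prod_{i=1}^n S^2\) has degree of symmetry \(n\) and admits no effective action of a non-abelian compact connected Lie group.
\end{enumerate}
\end{theorem}

In particular, there are infinitely many quasitoric manifolds with \(N^{ss}(M)=0\) for odd \(n\geq 3\) as well.

Theorem~\ref{intro:main} comes from a bound which holds for every polytope (Theorem~\ref{thm:general}).
That bound also leads to the next result.

\begin{theorem}[Theorem~\ref{thm:gap}, Corollary~\ref{cor:six}]
Let \(M\) be a quasitoric manifold of dimension \(2n\) over \(P\).
\begin{enumerate}
\item If \(P\) is not a simplex, then \(N(M)\leq n^2+2\), with equality only for \(\C P^{n-1}\times\C P^1\).
\item If \(n=3\), the largest value of \(N(M)\) over a fixed \(P\) is \(15\) for the tetrahedron, \(11\) for the triangular prism and \(9\) for the cube.
It is \(5\) for the other prisms and the other iterated vertex truncations of the tetrahedron, and \(3\) for all remaining polytopes.
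\end{enumerate}
\end{theorem}

The hypothesis on \(Q\) in Theorem~\ref{intro:main} cannot be omitted (see Theorem~\ref{thm:truncated}).
We do not determine the optimal bound for every polytope of dimension at least four.
Nor do we compute \(N(M)\) for each individual \(M\) when \(P\) has a simplex factor.

Groups which contain an \(n\)-torus are well understood \cite{W12,W14,KM}, so the difficulty lies with groups of smaller rank.
Besides \cite{W}, the closest earlier result known to us is due to Watabe \cite{Wat}.
He showed that \(SU(2)\) and \(SO(3)\) are the only simple groups which can act on a simply connected manifold with a map of degree one to a product of \(2\)-spheres.

We do not use Dirac operators.
Following Puppe \cite{Pu} and Hauschild \cite{Ha}, we view equivariant cohomology as a deformation of the cohomology ring.
We restrict this deformation to eigenlines of Coxeter elements, where relations of low degree cannot deform.
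The resolution used in Section~\ref{sec:vanishing} is an algebraic analogue of the Atiyah--Bredon sequence (see \cite{AFP}).
Bounding degrees stratum by stratum is in the spirit of Symonds \cite{Sy}.

The paper is arranged as follows.
Section~\ref{sec:coxeter} estimates the codimension of certain fixed point sets, and Section~\ref{sec:vanishing} contains the vanishing theorem.
In Section~\ref{sec:general} we deduce the bound for arbitrary polytopes.
Theorem~\ref{intro:main} is proved in Section~\ref{sec:essential}.
Section~\ref{sec:high} treats highly symmetric manifolds and dimension six.
Appendix~\ref{sec:cousin} supplies a lemma needed in Section~\ref{sec:vanishing}.

\section{Coxeter elements and fixed point sets}
\label{sec:coxeter}

In this section and the next, \(M\) is a closed connected oriented smooth \(2n\)-manifold whose rational cohomology is generated by classes \(u_1,\dots,u_m\in H^2(M;\Q)\).
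From now on coefficients are complex.
In graded rings and modules we halve all degrees, so that \(u_v\) has degree one.
For a submanifold \(N\) we put \(n_N=\frac12\dim N\).
For the localization theorem we refer to \cite[Chapter 3]{AP}.

Let \(G=G_1\times\dots\times G_s\) be a product of simply connected compact simple Lie groups which acts smoothly and almost effectively on \(M\).
Let \(T\) be a maximal torus, \(\mathfrak t\) its complexified Lie algebra and \(W\) the Weyl group.
Since \(M\) has no odd cohomology, \(H_G^*(M)\) is free over \(H^*(BG)=\C[\mathfrak t]^W\), with quotient \(H^*(M)\) modulo \(H^{>0}(BG)\).
As \(BG\) is \(3\)-connected, each \(u\in H^2(M)\) has a unique lift \(\tu\in H^2_G(M)\).
The \(\tu_v\) generate \(H^*_G(M)\) as an algebra over \(H^*(BG)\).

For a linear subspace \(Y\subset\mathfrak t\), let \(T_Y\) be the smallest subtorus whose complexified Lie algebra contains \(Y\), and let \(M^Y\) be its fixed point set.
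A character of \(T_Y\) is determined by the linear form which it induces on \(Y\), and we identify the two.
For a component \(N\) of \(M^Y\), the restriction of \(\tu\) to \(H^2_{T_Y}(N)\) has the form
\[
\tu|_N=\langle u,\mu_N\rangle+u|_N
\]
with a linear map \(\mu_N:Y\to H_2(M)\).
We have \(\mu_{wN}(wy)=\mu_N(y)\) for \(w\in W\).
If \(Y\subset Y'\) and \(N'\subset N\) is a component of \(M^{Y'}\), then \(\mu_N=\mu_{N'}|_Y\).

\begin{lemma}
\label{lem:components}
Let \(N\) be a component of \(M^Y\).
\begin{enumerate}
\item The restriction \(H^*(M)\to H^*(N)\) is onto.
\item \(N\) is determined by \(\mu_N\).
\item For \(g\in G\), the restrictions of \(H^*(M)\) to \(N\) and to \(gN\) have the same kernel.
If \(gN=N\), then \(g\) preserves the orientation of \(N\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\mathbb F\) be the field of rational functions on \(Y\).
By the localization theorem,
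\[
\mathbb F\otimes_{H^*(BT_Y)}H^*_{T_Y}(M)\cong\prod_N\mathbb F\otimes H^*(N).
\]
The left side is generated over \(\mathbb F\) by the \(\tu_v\).
This gives (1).
It also gives (2), because the factors are local rings in which \(\tu_v\) has residue \(\langle u_v,\mu_N\rangle\).
The manifold \(N\) is orientable since its normal bundle admits a complex structure.
Now (3) follows from (1), because \(G\) acts trivially on \(H^*(M)\).
\end{proof}

We need some facts about Coxeter elements \cite[3.16--3.19]{Hu}.
Let \(r_a\) be the rank of \(G_a\), and let \(c_a\) be a Coxeter element of its Weyl group.
The order \(h_a\) of \(c_a\) is the Coxeter number.
We have \(\dim G_a=r_a+r_ah_a\) and \(r_a\leq h_a-1\), with equality only for \(G_a=SU(h_a)\).
The element \(c_a\) has an eigenvector \(\xi_a\in\mathfrak t\) with eigenvalue \(\zeta_a=e^{2\pi i/h_a}\).

Put \(Z=\bigoplus_a\C\xi_a\), with coordinates \(z_a\), and \(R=\C[z_1,\dots,z_s]\).
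For \(U\subset\{1,\dots,s\}\) let \(\Gamma_U=\prod_{a\in U}\langle c_a\rangle\), and let \(\Gamma\) be the product of all \(\langle c_a\rangle\).
By \(\Gamma\)-invariance,
\begin{equation}
\label{eq:invariants}
\text{the image of } H^*(BG)\to R \text{ lies in } \C[z_1^{h_1},\dots,z_s^{h_s}].
\end{equation}
We define
\[
B=R\otimes_{H^*(BG)}H^*_G(M).
\]
The group \(\Gamma\) acts on \(B\) through \(R\) and fixes the \(\tu_v\).

The letter \(F\) always denotes a component of \(M^Z\).
The \emph{weights at \(F\)} are the weights of \(T_Z\) on a normal space of \(F\), counted with multiplicity.
They are non-zero linear forms on \(Z\), defined up to sign.

For \(Y\subset Z\) and a component \(N\) of \(M^Y\), put \(B(N)=R\otimes_{H^*(BT_Z)}H^*_{T_Z}(N)\), so that \(B=B(M)\).
By Lemma~\ref{lem:components}, \(B(N)\) is a free \(R\)-module with a basis of monomials in the \(\tu_v\) of degree at most \(n_N\).
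By the localization theorem it embeds in \(\bigoplus_{F\subset N}R\otimes H^*(F)\).

\begin{lemma}
\label{lem:axis}
If \(\mu_F(\xi_a)\neq0\), then at least \(h_a-1\) of the weights at \(F\) are multiples of \(z_a\).
\end{lemma}
\begin{proof}
Let \([x]\in B\) be the equivariant Poincar\'e dual of a point \(x\in F\), and write \([x]=g(z,\tu_1,\dots,\tu_m)\) with a polynomial \(g\).
Define a polynomial on \(Z\times H_2(M)\) by
\[
\Phi(z,y)=\int_F g\bigl(z,\langle u_1,y\rangle+u_1,\dots,\langle u_m,y\rangle+u_m\bigr).
\]
The restriction of \([x]\) to \(F\) is the orientation class times the product \(\varepsilon_F\) of the weights.
Hence \(\Phi(z,\mu_F(z))=\varepsilon_F\).

For \(0<j<h_a\), the component \(c_a^{-j}F\) has the linear map \(\mu_F\circ c_a^j\neq\mu_F\).
So it differs from \(F\), and \([x]\) restricts to zero on it.
By Lemma~\ref{lem:components}(3), this gives \(\Phi(z,\mu_F(c_a^jz))=0\).
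Therefore \(\Phi(z,\mu_F(z_1,\dots,t,\dots,z_s))\), with a new variable \(t\) in the \(a\)-th place, is divisible by \(\prod_{0<j<h_a}(t-\zeta_a^jz_a)\).
Putting \(t=z_a\) shows that \(z_a^{h_a-1}\) divides \(\varepsilon_F\).
\end{proof}

For a subspace \(Y\subset Z\) let \(U(Y)=\{a;\; z_a|_Y\neq 0\}\).

\begin{lemma}
\label{lem:codim}
Every component \(N\) of \(M^Y\) satisfies
\[
n-n_N\geq\sum_{a\in U(Y)}(h_a-1).
\]
The inequality is strict if \(Y=Z\) and \(\mu_N(\xi_a)=0\) for some \(a\).
\end{lemma}
\begin{proof}
Since \(\chi(N)>0\), there is a component \(F\subset N\) of \(M^Z\).
The number \(n-n_N\) counts the weights at \(F\) which do not vanish on \(Y\).
Let \(U_0=\{a\in U(Y);\;\mu_F(\xi_a)=0\}\).
By Lemma~\ref{lem:axis}, each \(a\in U(Y)\setminus U_0\) contributes \(h_a-1\) such weights, all multiples of \(z_a\).

For a weight \(\alpha\) put \(U_\alpha=\{a\in U_0;\;\alpha(\xi_a)\neq0\}\).
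The weights counted so far have \(U_\alpha=\emptyset\).
Because the action is almost effective, every \(a\in U_0\) lies in some \(U_\alpha\).
By Lemma~\ref{lem:components}(2), \(\Gamma_{U_0}\) preserves \(F\).
So it permutes the lines \(\Q\alpha\), preserving the set \(U_\alpha\) and the number of weights on a line.
Hence it suffices to prove the following claim: if \(U_\alpha\neq\emptyset\), then the orbit of \(\Q\alpha\) contains at least \(\sum_{a\in U_\alpha}(h_a-1)\) weights which do not vanish on \(Y\), and it contains more if \(Y=Z\).

Choose \(\xi\in Y\) with \(z_a(\xi)\neq0\) for all \(a\in U(Y)\), and fix \(a_0\in U_\alpha\).
If we vary only the \(a_0\)-component of \(\gamma\in\Gamma_{U_\alpha}\), then \(\alpha(\gamma\xi)\) takes \(h_{a_0}\) different values.
So \(\alpha\circ\gamma\) is non-zero on \(Y\) for at least
\[
(h_{a_0}-1)\prod_{a\in U_\alpha\setminus\{a_0\}}h_a\geq\sum_{a\in U_\alpha}(h_a-1)
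\]
elements \(\gamma\).
If \(Y=Z\), it is non-zero for all \(\prod_{a\in U_\alpha}h_a>\sum_{a\in U_\alpha}(h_a-1)\) elements.
The claim follows if \(\Q\alpha\) has trivial stabilizer in \(\Gamma_{U_\alpha}\).

No non-trivial element of \(\Gamma_{U_\alpha}\) fixes \(\alpha\).
So a non-trivial stabilizer has order two and is generated by some \(\gamma\) with \(\alpha\circ\gamma=-\alpha\).
In this case it is enough to show that the number \(k\geq 1\) of weights on \(\Q\alpha\) is even.
Let \(F_1\supset F\) be the component of the fixed point set of the identity component of \(\ker\alpha\subset T_Z\).
A representative of \(\gamma\) preserves \(F\) and \(F_1\), and by Lemma~\ref{lem:components}(3) also their orientations.
Hence \(\gamma\) fixes the Euler class of the normal representation of \(F\) in \(F_1\).
This class is a non-zero multiple of \(\alpha^k\), so \(k\) is even.
\end{proof}

\section{A vanishing result for Koszul homology}
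\label{sec:vanishing}

Let \(S=\C[x_1,\dots,x_m]\) act on \(H^*(M)\) and on \(B\) through the \(u_v\) and the \(\tu_v\), respectively.
For a graded \(S\)-module \(L\) write \(\Tor_j(L)=\Tor^S_j(L,\C)\).
The Koszul complex shows that \(\Tor_j(L)_{j+q}=0\) if \(L_q=0\), and that \(\Tor_*(L)=0\) if some \(x_v\) acts bijectively on \(L\).

\begin{theorem}
\label{thm:vanishing}
Let \(J\subset S\) be a homogeneous ideal which maps to zero in \(B\).
If \(q>n-\sum_{a=1}^s(h_a-1)\), then the map
\[
\Tor_j(S/J)_{j+q}\longrightarrow\Tor_j(H^*(M))_{j+q}
\]
vanishes for all \(j\).
\end{theorem}

We will factor \(S/J\to B\) through a complex whose Koszul homology vanishes in these degrees.
Two lemmas prepare the proof.

Choose a finite \(\Gamma\)-invariant set \(\mathcal H\) of non-zero rational characters of \(T_Z\).
We require that it contains all non-zero forms \(\langle u_v,\mu_F\rangle\) and, for each isotropy group of the \(T_Z\)-action, a spanning set of the characters which are trivial on that group.
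A \emph{flat} is an intersection of kernels in \(Z\) of elements of \(\mathcal H\), including \(Z\) itself.
For a flat \(Y\), let \(R_Y\) be obtained from \(R\) by inverting those elements of \(\mathcal H\) which are non-zero on \(Y\).

Lemma~\ref{lem:cousin} provides a resolution \(R\to C^\bullet\) with \(C^i=\bigoplus_{\codim Y=i}C_Y\), where \(C_Y\) is an \(R_Y\)-module.
As \(B\) is free over \(R\), the complex \(B\otimes_RC^\bullet\) is a resolution of \(B\).
By the choice of \(\mathcal H\), the localization theorem gives \(B\otimes_RR_Y=\bigoplus_NB(N)\otimes_RR_Y\), where \(N\) runs through the components of \(M^Y\).
Hence
\[
B\otimes_RC^i=\bigoplus_{\codim Y=i}\ \bigoplus_{N}B(N)\otimes_RC_Y.
\]

Let \(y\in\ker\mu_N\subset Y\).
The directional derivative \(\partial_y\) acts on \(\bigoplus_{F\subset N}R\otimes H^*(F)\) through \(R\).
It kills every \(\tu_v\), since \(\mu_F(y)=\mu_N(y)=0\).
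So it acts on \(B(N)\), and by the Leibniz rule on \(B(N)\otimes_RC_Y\).
We define graded \(S\)-modules
\[
E_{Y,N}=\{\eta\in B(N)\otimes_RC_Y;\;\partial_y\eta=0\text{ for all }y\in\ker\mu_N\}
\]
and \(E^i=\bigoplus_{\codim Y=i}\bigoplus_NE_{Y,N}\).

\begin{lemma}
\label{lem:subcomplex}
\(E^\bullet\) is a \(\Gamma\)-invariant subcomplex of \(B\otimes_RC^\bullet\).
The image of \(S\) in \(B\otimes_RC^0\) lies in \((E^0)^\Gamma\).
\end{lemma}
\begin{proof}
An element \(\gamma\in\Gamma\) maps \(E_{Y,N}\) to \(E_{\gamma Y,\gamma N}\).
The last assertion holds because the \(\tu_v\) are \(\Gamma\)-invariant and are killed on \(F\) by \(\partial_y\) for \(y\in\ker\mu_F\).

A component \(\delta:C_{Y'}\to C_Y\) of the differential can be non-zero only if \(Y\subset Y'\).
It is then \(R_Y\)-linear.
So the induced map is the sum, over the components \(N\) of \(M^Y\), of the maps
\[
\bigoplus_{N'\subset N}B(N')\otimes_RC_{Y'}=B(N)\otimes_RC_{Y'}\xrightarrow{\ 1\otimes\delta\ }B(N)\otimes_RC_Y,
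\]
where \(N'\) runs through the components of \(M^{Y'}\) in \(N\).
If \(y\in\ker\mu_N\), then \(y\in\ker\mu_{N'}\) for all these \(N'\).
Thus \(\partial_y\) acts on each term, compatibly with the identification and with \(1\otimes\delta\).
Therefore \(E_{Y',N'}\) is mapped into \(E_{Y,N}\).
\end{proof}

\begin{lemma}
\label{lem:terms}
Let \(Y\) be a flat of codimension \(i\), and let \(U'\) be the complement of \(U(Y)\) in \(\{1,\dots,s\}\).
\begin{enumerate}
\item If \(\mu_N\neq0\), then \(\Tor_*(E_{Y,N})=0\).
\item If \(\mu_N=0\), then \(\Gamma_{U'}\) preserves \(E_{Y,N}\), and its invariants vanish in all degrees greater than \(n-\sum_{a=1}^s(h_a-1)-i\).
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) choose \(v\) with \(\langle u_v,\mu_N\rangle\neq0\).
Then \(\langle u_v,\mu_F\rangle\) is a unit of \(R_Y\) for each \(F\subset N\).
Since \(\prod_{F\subset N}(\tu_v-\langle u_v,\mu_F\rangle)^{n+1}=0\) in \(B(N)\), the class \(\tu_v\) is a unit of \(B(N)\otimes_RR_Y\).
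Multiplication by it commutes with \(\partial_y\) for \(y\in\ker\mu_N\).
So \(x_v\) acts bijectively on \(E_{Y,N}\).

In case (2) the group \(\Gamma_{U'}\) fixes \(Y\) pointwise, so it preserves \(N\) by Lemma~\ref{lem:components}(2).
Choose a basis \(\ell_1,\dots,\ell_i\) of the linear forms vanishing on \(Y\) which consists of the \(z_a\), \(a\in U'\), and of forms in the other coordinates.
The \(R\)-module \(B(N)\) has a basis of monomials in the \(\tu_v\) of degree at most \(n_N\).
These monomials are fixed by \(\Gamma_{U'}\) and killed by all \(\partial_y\), \(y\in Y\).
By Lemma~\ref{lem:cousin}(2), their products with the elements \(\ell_1^{-k_1}\cdots\ell_i^{-k_i}\), where all \(k_j\geq1\), form a \(\C\)-basis of \(E_{Y,N}\).

The group \(\Gamma_{U'}\) acts diagonally in this basis.
A basis element is invariant only if the exponent of \(z_a\) is divisible by \(h_a\) for each \(a\in U'\).
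Its degree is then at most \(n_N-i-\sum_{a\in U'}(h_a-1)\).
Now apply Lemma~\ref{lem:codim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Split \(E^i\) into the sum of the \(E_{Y,N}\) with \(\mu_N\neq0\) and the sum of those with \(\mu_N=0\).
Both parts are \(\Gamma\)-invariant.
The invariants of the first part are a direct summand of it, so they have vanishing \(\Tor\).
The invariants of the second part vanish in degree \(q-i\), by Lemma~\ref{lem:terms}(2).
Hence \(\Tor_{j+i}((E^i)^\Gamma)_{j+q}=0\) for all \(i\).
So the tensor product of \((E^\bullet)^\Gamma\) with the Koszul complex has no homology in homological degree \(j\) and internal degree \(j+q\).

By Lemma~\ref{lem:subcomplex}, the map from \(S/J\) to the resolution \(B\otimes_RC^\bullet\) of \(B\) factors through \((E^\bullet)^\Gamma\).
Therefore \(\Tor_j(S/J)_{j+q}\to\Tor_j(B)_{j+q}\) is zero.
The theorem follows because \(S/J\to H^*(M)\) factors through \(B\).
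\end{proof}

\section{Missing faces and symmetries of quasitoric manifolds}
\label{sec:general}

From now on \(M\) is a quasitoric manifold of dimension \(2n\) over \(P\).
Polytopes are considered up to combinatorial equivalence.
We number the facets of \(P\), which are the vertices of \(K\), by \(1,\dots,m\).
We first recall some results from \cite{DJ} and \cite{BP}.

The preimage \(M_v\) of the \(v\)-th facet is a quasitoric manifold over this facet.
Let \(u_v\) be its Poincar\'e dual.
For a set \(\sigma\) of vertices of \(K\) we write \(x_\sigma=\prod_{v\in\sigma}x_v\), and similarly \(u_\sigma\) and \(\tu_\sigma\).
Then
\[
H^*(M)=\C[K]/(\theta_1,\dots,\theta_n),\qquad\C[K]=S/(x_\sigma;\;\sigma\notin K),
\]
where \(\theta_1,\dots,\theta_n\) is a regular sequence of linear forms.
The dimension of \(H^*(M)\) is the number of vertices of \(P\).
The restriction to \(M_v\) is onto, so Poincar\'e duality identifies \(u_vH^*(M)\) with \(H^*(M_v)\).
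Hence \(\dim H^*(M)/(u_v)\) is the number of maximal simplices of \(K\) which do not contain \(v\).

A \emph{missing face} of \(K\) is a minimal set of vertices which is not a simplex.
We call a missing face \(\sigma\) \emph{splitting} if \(K\) is a join \(\partial\sigma*L\), or equivalently if \(\sigma\) is disjoint from all other missing faces.
The splitting missing faces correspond to the factors \(\Delta^{|\sigma|-1}\) of \(P\).

\begin{definition}
For \(e\geq2\), let \(K(e)\supset K\) be the complex on the same vertices whose missing faces are the missing faces of \(K\) with fewer than \(e\) elements and the non-splitting ones with exactly \(e\) elements.
Let \(q_e(P)\) be the largest \(q\) such that the map
\[
\tilde H_{q-1}(K|_\omega)\to\tilde H_{q-1}(K(e)|_\omega)
\]
between full subcomplexes is non-zero for some set \(\omega\) of vertices.
\end{definition}

Taking \(\omega=\emptyset\) shows that \(0\leq q_e(P)\leq n\).
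If \(K(e)=K\), for example if \(e\geq n+2\), then \(q_e(P)=n\).

\begin{lemma}
\label{lem:rigid}
Let \(G=G_1\times\dots\times G_s\) act on \(M\) as in Section~\ref{sec:coxeter}, and assume that \(h_a\geq e\) for all \(a\).
Then \(\tu_\sigma=0\) in \(B\) for every missing face \(\sigma\) of \(K(e)\).
\end{lemma}
\begin{proof}
Since \(u_\sigma=0\), we have \(\tu_\sigma\in H^{>0}(BG)\cdot H^*_G(M)\).
By \eqref{eq:invariants}, \(\tu_\sigma\) vanishes in \(B\) if \(|\sigma|<e\).
If \(|\sigma|=e\), then it is a linear combination of those \(z_a^{h_a}\) with \(h_a=e\).
Suppose that the coefficient of some \(p=z_a^{e}\) is non-zero.
We show that \(\sigma\) is splitting, which is a contradiction.

Restricting invariants to \(\C\xi_a\), we form the free \(\C[p]\)-module \(B'=\C[p]\otimes_{H^*(BG)}H^*_G(M)\).
In \(B'\) the product \(\tu_\sigma\) is a non-zero scalar multiple of \(p\).
So each \(\tu_v\), \(v\in\sigma\), is a non-zero-divisor, and \(B'/(\tu_v)=H^*(M)/(u_v)\).
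Therefore
\[
\dim H^*(M)=\dim B'/(\tu_\sigma)=\sum_{v\in\sigma}\dim H^*(M)/(u_v)=\sum_\rho|\sigma\setminus\rho|,
\]
where \(\rho\) runs through the maximal simplices of \(K\).
There are \(\dim H^*(M)\) terms in the last sum, and each is positive.
So every \(\rho\) omits exactly one element of \(\sigma\).

Let \(\rho=(\sigma\setminus\{v\})\cup\rho'\) be a maximal simplex and \(v'\in\sigma\setminus\{v\}\).
The second maximal simplex containing \(\rho\setminus\{v'\}\) also omits only one element of \(\sigma\), so it is \((\sigma\setminus\{v'\})\cup\rho'\).
Hence \(K\) is a join \(\partial\sigma*L\).
\end{proof}

Now let \(G\) be any compact connected Lie group acting effectively on \(M\).
It is finitely covered by the product of a torus and simply connected simple groups \(G_1,\dots,G_s\).
Put
\[
w_e(G)=\sum_{a;\;h_a\geq e}(h_a-1).
\]
Since \(\chi(M)\neq0\), a maximal torus has a fixed point, and so \(\rank G\leq n\).
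Hence
\begin{equation}
\label{eq:dim}
\begin{split}
\dim G=\rank G+\sum_ar_ah_a&\leq n+\sum_a(h_a-1)h_a\\
&=n+2w_2(G)+\sum_{e\geq3}w_e(G).
\end{split}
\end{equation}
Equality forces \(\rank G=n\) and \(G_a=SU(h_a)\) for all \(a\).

\begin{theorem}
\label{thm:general}
We have \(w_e(G)\leq n-q_e(P)\) for all \(e\geq2\).
Consequently,
\[
N(M)\leq n+2\bigl(n-q_2(P)\bigr)+\sum_{e\geq3}\bigl(n-q_e(P)\bigr).
\]
\end{theorem}
\begin{proof}
We may assume that some \(h_a\) is at least \(e\).
Apply Sections~\ref{sec:coxeter} and~\ref{sec:vanishing} to the product of the \(G_a\) with \(h_a\geq e\).
By Lemma~\ref{lem:rigid}, the map \(S\to B\) factors through \(\C[K(e)]\).

Let \(q=q_e(P)\), choose \(\omega\) as in the definition, and put \(j=|\omega|-q\).
By Hochster's formula \cite[Section 3.2]{BP}, the part of multidegree \(\omega\) of the map \(\Tor_j(\C[K(e)])\to\Tor_j(\C[K])\) is the restriction
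\[
\tilde H^{q-1}(K(e)|_\omega)\to\tilde H^{q-1}(K|_\omega).
\]
It is non-zero and lies in degree \(j+q\).

Moreover, \(\Tor_j(\C[K])\to\Tor_j(H^*(M))\) is injective.
Indeed, \(\theta_1,\dots,\theta_n\) is a regular sequence which acts trivially on \(\Tor\), so each of the \(n\) long exact sequences breaks up into short ones.
Theorem~\ref{thm:vanishing} now gives \(q\leq n-w_e(G)\).
The second assertion follows from \eqref{eq:dim}.
\end{proof}

The next lemma will settle the cases of equality.

\begin{lemma}
\label{lem:homogeneous}
If \(\prod_aSU(h_a)\) acts almost effectively on \(M\) and \(\sum_a(h_a-1)=n\), then \(M\) is diffeomorphic to \(\prod_a\C P^{h_a-1}\).
\end{lemma}
\begin{proof}
Let \(x\) be a fixed point of the maximal torus, and let \(F\) be the component of \(M^Z\) containing \(x\).
By Lemma~\ref{lem:codim}, \(\mu_F(\xi_a)\neq0\) for all \(a\).
As \(H^2(BSU(h_a))=0\), no factor fixes \(x\).
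So the isotropy algebra at \(x\) is a sum of proper subalgebras of maximal rank of the \(\mathfrak{su}(h_a)\).
Such a subalgebra has codimension at least \(2(h_a-1)\), with equality only for the conjugates of \(\mathfrak s(\mathfrak u(h_a-1)\oplus\mathfrak u(1))\).
Hence the orbit of \(x\) is all of \(M\), and equality holds for each \(a\).
Since \(M\) is simply connected, the isotropy group is connected.
\end{proof}

\section{Quasitoric manifolds over essential polytopes}
\label{sec:essential}

We begin with examples.
A \emph{truncated simplex} is a polytope obtained from a simplex by cutting off a vertex \(t\geq0\) times in succession.

\begin{lemma}
\label{lem:essential}
A simple \(n\)-polytope \(P\) is essential in each of the following cases.
\begin{enumerate}
\item \(P\) has a vertex such that no further facet meets all of the \(n\) facets through this vertex.
This holds if \(P\) is \(n\)-colorable or flag.
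\item \(n=3\) and \(P\) is not a truncated simplex.
\end{enumerate}
Every essential polytope has the form \((\Delta^1)^k\times Q\), where \(Q\) is essential and has no simplex factor.
\end{lemma}
\begin{proof}
In case (1), the vertex gives an \((n-1)\)-simplex of \(K\) which is maximal in the clique complex.
It occurs in the fundamental cycle but in no boundary.
In an \(n\)-colorable or flag polytope no \(n+1\) facets meet pairwise, so every vertex has the stated property.

In case (2), suppose first that \(K\) has a missing face \(\sigma\) with three elements.
It cuts \(K\) into two discs, and filling in \(\sigma\) gives two smaller spheres \(K'\) and \(K''\).
The clique complex of \(K\) is the union of those of \(K'\) and \(K''\) along the simplex \(\sigma\), and \([K]=[K']+[K'']\).
So \([K]\) is non-zero there if and only if \([K']\) or \([K'']\) is non-zero in its own clique complex.
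If \(K\) has no missing face with three elements, then it is flag or the boundary of a tetrahedron.
By induction, if \(P\) is not essential, then \(K\) is an iterated connected sum of boundaries of tetrahedra.
This means that \(P\) is a truncated simplex.

Finally, passing to the clique complex commutes with joins.
So a product is essential if and only if its factors are.
The simplex \(\Delta^j\) is not essential for \(j\geq2\).
\end{proof}

\begin{theorem}
\label{thm:main}
Let \(P=\Delta^{n_1}\times\dots\times\Delta^{n_b}\times Q\), where \(Q\) is essential and has no simplex factor.
Then every compact connected Lie group \(G\) acting effectively on \(M\) satisfies
\begin{equation}
\label{eq:majorize}
w_e(G)\leq\sum_{i;\;n_i+1\geq e}n_i\qquad\text{for all }e\geq2,
\end{equation}
and \(N(M)\leq n+\sum_in_i(n_i+1)\).
This bound is attained over \(P\).
If \(Q\) is a point and \(M\) attains the bound, then \(M\) is diffeomorphic to \(\prod\C P^{n_i}\).
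\end{theorem}
\begin{proof}
Write \(K=\partial\sigma_1*\dots*\partial\sigma_b*K_Q\) with \(|\sigma_i|=n_i+1\).
Fix \(e\), and let \(\omega\) consist of the vertices of \(K_Q\) and of those \(\sigma_i\) with \(n_i+1<e\).
Then \(K|_\omega\) is a sphere of dimension \(q-1\), where
\[
q=\dim Q+\sum_{i;\;n_i+1<e}n_i.
\]
No missing edge of \(K_Q\) is splitting.
So \(K(e)|_\omega\) is the join of the same spheres \(\partial\sigma_i\) with a complex lying between \(K_Q\) and its clique complex.
Since \(Q\) is essential, the fundamental class of \(K|_\omega\) is non-zero in \(K(e)|_\omega\).
Thus \(q_e(P)\geq q\), and Theorem~\ref{thm:general} gives \eqref{eq:majorize}.
Inserting this in \eqref{eq:dim} gives the bound for \(N(M)\).

The polytope \(Q\) is a face of \(P\), so there is a quasitoric manifold \(M_Q\) over \(Q\).
The group \(\prod PU(n_i+1)\times T^{\dim Q}\) acts effectively on \(\prod\C P^{n_i}\times M_Q\) and has dimension \(n+\sum n_i(n_i+1)\).

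If \(G\) has this dimension, then equality holds in \eqref{eq:dim} and in \eqref{eq:majorize} for all \(e\).
So the simple factors of \(G\) are the groups \(SU(n_i+1)\).
If \(Q\) is a point, Lemma~\ref{lem:homogeneous} applies.
\end{proof}

\begin{cor}
\label{cor:essential}
Let \(P\) be essential with exactly \(k\) interval factors.
Then every compact connected Lie group acting effectively on \(M\) is locally isomorphic to \(SU(2)^r\times T^l\) with \(r\leq k\) and \(r+l\leq n\).
The bound \(N(M)\leq n+2k\) holds and is attained over \(P\).
If \(k=0\), then \(N(M)=n\) and \(N^{ss}(M)=0\).
\end{cor}
\begin{proof}
By Lemma~\ref{lem:essential}, Theorem~\ref{thm:main} applies with \(b=k\) and all \(n_i=1\).
It gives \(w_3(G)=0\) and \(w_2(G)\leq k\).
The only simply connected simple group with Coxeter number two is \(SU(2)\).
\end{proof}

In particular, \(\mathrm{Spin}(5)\) cannot act non-trivially on a quasitoric manifold over a cube.
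This possibility remained in \cite[Corollary 5.5]{W}.

\begin{cor}
\label{cor:sum}
If \(n\geq2\) and \(M\) is any quasitoric manifold of dimension \(2n\), then \(M'=M\#\prod_{i=1}^nS^2\) satisfies \(N(M')=n\) and \(N^{ss}(M')=0\).
\end{cor}
\begin{proof}
The manifold \(M'\) is quasitoric over the connected sum of \(P\) and the cube.
The dual sphere arises by gluing \(K\) to the boundary of the cross-polytope along a simplex \(\{v_1,\dots,v_n\}\), which is then deleted.
Let \(v_i'\) be the vertex of the cross-polytope opposite to \(v_i\).

Every vertex outside \(\{v_1',\dots,v_n'\}\) forms a missing edge with some \(v_i'\).
So the polytope is essential by Lemma~\ref{lem:essential}(1).
Each \(v_i'\) lies in at least two missing edges, because \(K\) has more than \(n\) vertices.
These two facts show that no missing edge is splitting.
Hence Corollary~\ref{cor:essential} applies with \(k=0\).
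\end{proof}

\section{Highly symmetric quasitoric manifolds and dimension six}
\label{sec:high}

In this section we give two sharp bounds which do not assume that \(P\) is essential.

\begin{theorem}
\label{thm:gap}
If \(P\) is not a simplex, then \(N(M)\leq n^2+2\).
Equality holds if and only if \(M\) is diffeomorphic to \(\C P^{n-1}\times\C P^1\).
\end{theorem}
\begin{proof}
All missing faces have at most \(n\) elements, so \(K(n+1)=K\).
By Theorem~\ref{thm:general}, the numbers \(d_a=h_a-1\) satisfy \(d_a\leq n-1\) and \(\sum d_a\leq n\).
By convexity, \(\sum d_a(d_a+1)\leq(n-1)n+2\), with equality only if the \(d_a\) are \(n-1\) and \(1\).
Now use \eqref{eq:dim} and Lemma~\ref{lem:homogeneous}.
Conversely, \(PU(n)\times PU(2)\) has dimension \(n^2+2\).
\end{proof}

\begin{theorem}
\label{thm:truncated}
Let \(n\geq3\), and let \(P\) be a truncated simplex with \(t\geq2\) truncations.
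Then \(P\) has no simplex factor, and the largest degree of symmetry of a quasitoric manifold over \(P\) is \(n^2-2n+2\).
\end{theorem}
\begin{proof}
The facet \(v\) created by the last truncation is a simplex.
The only non-trivial product with such a facet is \(\Delta^{n-1}\times\Delta^1\), which has fewer facets than \(P\).
So no missing face is splitting.
Hence \(K(n)=K\), and Theorem~\ref{thm:general} gives \(h_a\leq n-1\) for all simple factors of a group \(G\) acting on \(M\).

Form \(B\) for the product of all simple factors.
By Lemma~\ref{lem:rigid} with \(e=2\), we have \(\tu_v\tu_{v'}=0\) for every \(v'\) which is not adjacent to \(v\).
The remaining vertices span the star of \(v\).
So the quotient of \(H^*(M)\) by these \(u_{v'}\) is \(H^*(M_v)\), which has dimension \(n\).
Therefore the \(R\)-module \(\tu_vB\) is generated by \(n\) elements.
By localization, the \(\Gamma\)-invariant set \(\mathcal F\) of those \(F\) with \(\tu_v|_F\neq0\) has at most \(n\) elements.

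We claim that for each \(a\) there is an \(F\in\mathcal F\) with \(\mu_F(\xi_a)\neq0\).
Suppose not, and put \(Y=\C\xi_a\).
Then \(\tu_v=0\) in \(B(N)\) for each component \(N\) of \(M^Y\) with \(\mu_N\neq0\).
Choose a monomial \(g\) of degree \(n-1\) with \(u_vg(u)\neq0\).
If \(\mu_N=0\), then the \(T_Y\)-equivariant restriction of \(\tu_vg(\tu)\) to \(N\) lies in \(H^{2n}(N)=0\).
By localization, \(\tu_vg(\tu)\) vanishes in \(\C[Y]\otimes_{H^*(BG)}H^*_G(M)\).
So \(u_vg(u)=0\), a contradiction.

The \(\Gamma\)-orbit of \(F\) has \(\prod h_a\geq\sum h_a\) elements, where \(a\) runs through the indices with \(\mu_F(\xi_a)\neq0\).
Thus the claim gives \(\sum_ah_a\leq n\).
Together with \(h_a\leq n-1\), this implies \(\sum_a(h_a-1)\leq n-2\).
By \eqref{eq:dim}, we get \(\dim G\leq n+(n-2)(n-1)=n^2-2n+2\).

For sharpness, blow up \(\C P^n\) successively at torus fixed points to get a toric variety over \(P\).
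It is diffeomorphic to \(\C P^n\#t\,\overline{\C P^n}\), whichever points are chosen.
The group \(S(U(n-1)\times U(1)\times U(1))\) has dimension \(n^2-2n+2\) and acts almost effectively on \(\C P^n\).
It has a fixed point whose tangent representation contains a one-dimensional complex summand.
After blowing up such a point, the summand gives a new fixed point of the same kind.
So this group acts on \(\C P^n\#t\,\overline{\C P^n}\).
\end{proof}

Every simple \(3\)-polytope is the orbit polytope of a quasitoric manifold \cite{DJ}.
For these polytopes the answer is now complete.

\begin{cor}
\label{cor:six}
The largest degree of symmetry of a quasitoric manifold over a simple \(3\)-polytope \(P\) is as follows.
\begin{center}
\begin{tabular}{|c|c|}
\(P\) & \(\max N(M)\)\\\hline\hline
tetrahedron & \(15\)\\\hline
triangular prism & \(11\)\\\hline
cube & \(9\)\\\hline
prism over a polygon with at least five sides & \(5\)\\\hline
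truncated simplex with at least six facets & \(5\)\\\hline
all other polytopes & \(3\)
\end{tabular}
\end{center}
\end{cor}
\begin{proof}
The first four rows follow from Theorem~\ref{thm:main} and the fifth from Theorem~\ref{thm:truncated}.
The remaining polytopes are essential by Lemma~\ref{lem:essential}(2) and have no interval factor.
So Corollary~\ref{cor:essential} gives the last row.
\end{proof}

\begin{remark}
The proofs of the upper bounds use only the ring \(H^*(M;\Q)\).
So these bounds hold for every closed oriented smooth manifold with the rational cohomology ring of a quasitoric manifold over \(P\).
\end{remark}

\appendix

\section{The Cousin complex of a hyperplane arrangement}
\label{sec:cousin}

Let \(Z\) be a complex vector space of dimension \(s\), let \(R=\C[Z]\), and let \(\mathcal H\) be a finite set of non-zero linear forms on \(Z\).
Define the flats \(Y\) and the rings \(R_Y\) as in Section~\ref{sec:vanishing}.
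For a flat \(Y\) of codimension \(i\), let \(\ell_1,\dots,\ell_i\) be a basis of the linear forms vanishing on \(Y\).
Let \(C_Y\) be the local cohomology module \(H^i_{(\ell_1,\dots,\ell_i)}(R_Y)\), and put \(C^i=\bigoplus_{\codim Y=i}C_Y\).

\begin{lemma}
\label{lem:cousin}
\begin{enumerate}
\item There is an exact sequence of graded \(R\)-modules
\[
0\to R\to C^0\to\dots\to C^s\to0.
\]
Its maps commute with all \(\partial_y\), \(y\in Z\), and with all linear automorphisms of \(Z\) which preserve \(\mathcal H\).
The component \(C_{Y'}\to C_Y\) vanishes unless \(Y\subset Y'\).
\item The elements of \(C_Y\) killed by all \(\partial_y\), \(y\in Y\), have as a \(\C\)-basis the classes \(\ell_1^{-k_1}\cdots\ell_i^{-k_i}\) with \(k_1,\dots,k_i\geq1\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(Z^i\) be the union of the flats of codimension at least \(i\).
Then \(Z^i\setminus Z^{i+1}\) is the disjoint union of the sets \(Y^\circ=Y\cap\Spec R_Y\) with \(\codim Y=i\).
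Each \(Y^\circ\) is cut out in the affine open set \(\Spec R_Y\) by a regular sequence of length \(i\).
So the local cohomology of \(\mathcal O_Z\) with supports in \(Z^i\setminus Z^{i+1}\) is \(C^i\), concentrated in cohomological degree \(i\).
The spectral sequence of the filtration by supports \cite[Chapter IV]{Hart} therefore reduces to the exact sequence in (1).

The construction is functorial for maps of sheaves of abelian groups and for automorphisms of the filtered space.
This gives the grading and the compatibilities.
If \(Y\not\subset Y'\), then some element of \(\mathcal H\) vanishes on \(Y'\) but not on \(Y\).
It acts locally nilpotently on \(C_{Y'}\) and bijectively on \(C_Y\), so the component \(C_{Y'}\to C_Y\) is zero.

For (2), choose a linear projection \(Z\to Y\).
The \(\ell_j\) act locally nilpotently on \(H^i_{(\ell_1,\dots,\ell_i)}(R)\).
So inverting a linear form on this module has the same effect as inverting the pullback of its restriction to \(Y\).
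Hence
\[
C_Y=\bigoplus_{k_1,\dots,k_i\geq1}\C[Y^\circ]\,\ell_1^{-k_1}\cdots\ell_i^{-k_i},
\]
and \(\partial_y\), \(y\in Y\), acts on the coefficients.
A regular function on \(Y^\circ\) killed by all these derivatives is constant.
\end{proof}

\end{document}
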